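\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\CP}{{\mathbb{CP}}{}^{2}}
\newcommand{\CPo}{{\mathbb{CP}}{}^{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\widetilde}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Exotic rational surfaces via one lantern relation]
{Genus-$3$ pencils on exotic rational surfaces \\ via one lantern relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Baykur's theorem that there are symplectic genus-$3$ Lefschetz pencils on $4$-manifolds homeomorphic but not diffeomorphic to $\CP \# p\,\CPb$ for $p=6,7,8,9$, and that $3$ is the least possible genus. The four pencils come from a single formula, which substitutes three genus-$2$ pencils into the lantern relation. The genus-$2$ pencils are written down with elliptic functions, and the fundamental group is killed by choosing one $2\times 2$ matrix. No vanishing cycle has to be drawn or computed.
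\end{abstract}

\maketitle

\section{Introduction}

The rational surfaces $R_p=\CP \# p\,\CPb$ with $6\leq p\leq 9$ were among the first small $4$-manifolds shown to have exotic copies that are symplectic \cite{Donaldson87, Kotschick, Park, StipsiczSzabo}. Such copies carry Lefschetz pencils by Donaldson's existence theorem \cite{Donaldson}, which however says nothing about how small the genus can be. This was settled by Baykur, for $p=7,8,9$ in \cite[Theorem~1]{Baykur15}; the examples with $p=6$ were added in the published version \cite{Baykur22}. The purpose of this article is to give a simpler proof of his result:

\begin{theorem}\label{main}
For each $p=6,7,8,9$ there is a symplectic genus-$3$ Lefschetz pencil $(X_p,f_p)$ whose total space is homeomorphic but not diffeomorphic to $R_p$. No $4$-manifold homeomorphic but not diffeomorphic to $R_p$ admits a Lefschetz pencil of smaller genus.
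\end{theorem}

\noindent As in \cite{Baykur15}, minimality of the genus refers to the exotic members of the homeomorphism class; the standard $R_7$, for example, has a pencil of cubics. The other results of \cite{Baykur15}, on prescribed fundamental groups and on symplectic Calabi-Yau surfaces, are not treated here.

The proof in \cite{Baykur15} starts from two explicit Dehn twist relations in genus $2$: one found by Baykur and Korkmaz \cite{BaykurKorkmaz}, and Hamada's lift \cite{Hamada} of Matsumoto's relation \cite{Matsumoto} to a surface with two boundary components. These are embedded into a genus-$3$ surface so that the negative twists cancel, a method Baykur calls \emph{breeding}. Simple connectivity is then checked from relators read off the drawings of the vanishing cycles. (See \cite[Section~3]{Altunoz} for more calculations of this kind.) The bound on the genus relies on Sato's analysis of non-minimal Lefschetz fibrations \cite{Sato} and on the geography of genus-$2$ fibrations \cite{BaykurKorkmaz}.

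We keep the idea of breeding, but arrange the pieces in a cycle. The lantern relation can be written as
\[ t_\delta=(t_{x_1}t_{c_1}^{-1})\,(t_{x_2}t_{c_2}^{-1})\,(t_{x_3}t_{c_3}^{-1}) . \]
Cap off $c_1,c_2,c_3$ with one-holed tori. Then each $x_i$ bounds a genus-$2$ surface, and \emph{any} genus-$2$ pencil with a reducible fiber turns the $i$th bracket into a product of positive twists. We use two such pencils, and the number of times each one is used determines $p$. All we need to know about their vanishing cycles is that killing them leaves an abelian group generated by one of the two handles. Going around the cycle, this makes the fundamental group in genus $3$ the cokernel of a $2\times2$ matrix, which we are free to make invertible. Both genus-$2$ pencils are constructed from scratch in Section~\ref{blocks}, so the lantern relation is the only Dehn twist relation we quote. Exoticness and the bound on the genus are both read off from the sign of the canonical class.

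Several ingredients are due to others. Breeding, the use of a partial conjugation to kill the fundamental group, and the detection of exoticness by the number of base points all come from \cite{Baykur15}, where the first is traced to joint work with Korkmaz, and where three embeddings of one genus-$2$ relation are proposed for $p=6$. Breeding is combined with lantern relations, for another purpose, in \cite{BaykurHamada}. Our two genus-$2$ pencils have the invariants of the fibrations of Matsumoto \cite{Matsumoto} and Xiao \cite{Xiao}, which were used to build exotic $4$-manifolds in \cite{AkhmedovMonden, BaykurKorkmaz}; the vanishing cycles of Xiao's fibration are studied in \cite{Akhmedov, Huang, Szabo}. The curves we use on the symmetric square of an elliptic curve are classical, see \cite{BLP, CataneseCiliberto}, and a related model of another of Xiao's fibrations, due to Polizzi, is studied in \cite{AkhmedovSakalli}.

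\section{Preliminaries}

This section fixes our conventions and states the general results we will quote. All $4$-manifolds are smooth and oriented, and homeomorphisms between them preserve orientation.

\subsection{Lefschetz pencils and positive factorizations}\label{pencils} \

Our reference is \cite[Chapters~8 and~10]{GompfStipsicz}. A Lefschetz pencil $(X,f)$ has $m\geq1$ base points, and blowing them up gives a Lefschetz fibration $\W X\to S^2$ with $m$ sections of square $-1$. As in \cite{Baykur15}, each fiber has at most one critical point, and pencils are \emph{relatively minimal}: no vanishing cycle is null-homotopic in the closed fiber. If the genus is $g$ and there are $\ell$ critical points, then $\eu(\W X)=4-4g+\ell$.

Write $\Sigma_g^1$ for the genus-$g$ surface with one boundary component $\delta$, $\Gamma_g^1$ for its mapping class group, and $t_\gamma$ for the right-handed Dehn twist along $\gamma$. Pencils with one base point correspond to \emph{positive factorizations}
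\begin{equation}\label{fact}
t_\delta=t_{\gamma_1}\cdots t_{\gamma_\ell}\quad\text{in }\Gamma_g^1 ,
\end{equation}
where the $\gamma_j$ are the vanishing cycles, and any chosen singular fiber can be put last. The group $\pi_1(X)$ is the quotient of $\pi_1(\Sigma_g)$ by the normal closure of the $\gamma_j$. The complement in $X$ of the last singular fiber, base point included, is homotopy equivalent to $\Sigma_g^1$ with $2$-cells attached along $\gamma_1,\dots,\gamma_{\ell-1}$.

Suppose that $s$ of the $\gamma_j$ are separating, and let $T_j$ be the action of $t_{\gamma_j}$ on $H_1(\Sigma_g^1)$. Then
\begin{equation}\label{meyer}
\sigma(\W X)=-s+\sum_{j=1}^{\ell}\tau(T_1\cdots T_{j-1},\,T_j),
\end{equation}
where $\tau$ is Meyer's cocycle, the signature of a surface bundle over a pair of pants as a function of its homological monodromy \cite{Meyer, Endo}. It is invariant under simultaneous conjugation, vanishes when either argument is the identity, and satisfies $\tau(A\oplus I,B\oplus I)=\tau(A,B)$. In genus $2$, with $n$ non-separating and $s$ separating vanishing cycles, there is also Matsumoto's formula \cite{Matsumoto}
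\begin{equation}\label{matsumoto}
\sigma(\W X)=-\tfrac15(3n+s).
\end{equation}

\subsection{Symplectic $4$-manifolds and the canonical class}\label{symp} \

By Gompf's theorem \cite[Section~10.2]{GompfStipsicz}, $\W X$ has a symplectic form for which the regular fibers and the $m$ sections are symplectic. Blowing down the sections gives a symplectic form $\omega$ on $X$, which is what makes $(X,f)$ a \emph{symplectic} pencil. Its canonical class $K$ is characteristic, with $K^2=2\eu(X)+3\sigma(X)$, and the class $F$ of a fiber satisfies
\begin{equation}\label{adj}
F^2=m,\qquad F\cdot[\omega]>0,\qquad K\cdot F=2g-2-m .
\end{equation}
We will use two standard consequences of Seiberg-Witten theory:
\begin{enumerate}[(A)]
\item A closed symplectic $4$-manifold with $K\cdot[\omega]<0$ is diffeomorphic to a rational or ruled surface, possibly blown up \cite{Liu}.
\item The symplectic form on $R_p$ is unique up to diffeomorphism and deformation \cite{LiLiu}.
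\end{enumerate}

\section{Genus-$3$ pencils on exotic rational surfaces}

We first produce the genus-$2$ pieces, then assemble them, and finally identify the total spaces.

\subsection{Two genus-$2$ pencils on an elliptic ruled surface}\label{blocks} \

Fix disjoint one-holed tori $U,U'$ in the interior of $\Sigma_2^1$, and put $c=\partial U$. For a word $Q$ in Dehn twists, $\ncl Q$ denotes the normal closure of its twist curves. The following lemma contains everything we need about genus $2$.

\begin{lemma}\label{input}
For $m=3$ and $m=4$ there is a positive factorization $t_\delta=Q\,t_c$ in $\Gamma_2^1$, describing a relatively minimal pencil, such that:
\begin{enumerate}[\rm(a)]
\item $Q$ consists of $m+3$ twists, and the associated Lefschetz fibration has signature $-m$;
\item $\pi_1(\Sigma_2^1)/\ncl Q\cong\Z^2$, and $\pi_1(U')$ surjects onto this group.
\end{enumerate}
\end{lemma}

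\begin{proof}
Let $E=\C/\Lambda$ be an elliptic curve with Weierstrass function $\wp$, and let $S$ be the surface of unordered pairs $\{u,v\}$ of points of $E$. By Abel's theorem, the sum map $\alpha\colon S\to E$ is a $\CPo$-bundle. So $\eu(S)=\sigma(S)=0$, and $\alpha$ is an isomorphism on $\pi_1$. For $x\in E$, and for $\eta\in E$ of order two, consider the smooth elliptic curves
\[ D_x=\{\{x,u\} : u\in E\},\qquad T_\eta=\{\{u,u+\eta\} : u\in E\}. \]
Each of them is mapped onto $E$ by $\alpha$, and $D_x$ is mapped isomorphically. Distinct $T_\eta$ are disjoint. The curve $D_x$ meets $D_y$, for $y\neq x$, only at $\{x,y\}$, and it meets $T_\eta$ only at $\{x,x+\eta\}$. These intersections are transverse, as one sees in $E\times E$, which is an unramified cover of $S$ away from the diagonal.

\smallskip
\noindent\emph{The pencils.} For $m=4$, take $a,b\in E$ such that the four points $\pm a\pm b$ are distinct, and put
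\[ h=w(u)\,w(v),\qquad w=\frac{\wp-\wp(a)}{\wp-\wp(b)}. \]
This meromorphic function on $S$ has zero divisor $D_a+D_{-a}$ and polar divisor $D_b+D_{-b}$. They meet at the four points $\{\pm a,\pm b\}$.

For $m=3$, let $\eta_1,\eta_2,\eta_3$ be the points of order two, and put
\[ h=w(u)\,w(v)\,w(u-v),\qquad w=\sqrt{\frac{\wp-\wp(\eta_1)}{\wp-\wp(\eta_2)}}. \]
The radicand has only double zeros and double poles, so $w$ is meromorphic on $\C$. It is even, because $w(0)=\pm1$, and translation by an element of $\Lambda$ multiplies it by a sign. Hence $h$ is symmetric and $\Lambda$-periodic in each variable, and it descends to $S$. Its zero divisor is $D_{\eta_1}+T_{\eta_1}$ and its polar divisor is $D_{\eta_2}+T_{\eta_2}$. They meet at the three points $\{\eta_i,\eta_j\}$, $i<j$.

Let $C_z$, $z\in\CPo$, be the members of the pencil defined by $h$. In both cases $C_0=D+T$, where $D$ is $D_a$ or $D_{\eta_1}$, and $T$ is a smooth elliptic curve meeting $D$ transversally in one point. Moreover, $C_0$ and $C_\infty$ meet transversally in $m$ base points, two on $D$ and $m-2$ on $T$, and these lie in distinct fibers of $\alpha$. In particular $h$ has the form $z_1/z_2$ near each base point, so all members are smooth and pairwise transverse there. Blowing up the base points gives a holomorphic map $Y\to\CPo$ with fibers $C_z$. Like $C_0$, they are all connected and of arithmetic genus $2$.

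\smallskip
\noindent\emph{They are Lefschetz pencils.} The curves $D_x$ are homologous, have square $1$, and cover $S$. Hence every irreducible curve in $S$ meets every $D_x$, and so meets both $C_0$ and $C_\infty$. Thus every component of a member $C_z$ meets another member, necessarily at a base point, and therefore has multiplicity one. No component is a fiber of $\alpha$, since such a fiber has intersection number at least $2$ with the other members but contains at most one base point.

It follows that $C_z$ is reduced and that each of its components maps onto $E$, so has geometric genus at least $1$. As the arithmetic genus is $2$, a singular $C_z$ consists either of two smooth elliptic curves meeting transversally once, or of one curve of geometric genus $1$ with a single node or cusp. A cusp is impossible: the normalization is an unramified cover of $E$, so it is immersed in $S$. Hence $h$ is a Lefschetz pencil. It is relatively minimal because no member has a rational component. Since $\eu(Y)=m$, it has $m+4$ singular fibers, and $\sigma(Y)=-m$.

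\smallskip
\noindent\emph{The factorization.} Let $Y^\circ$ be $S$ blown up at all the base points except one of the two on $D$. It carries a pencil with one base point, and we write its monodromy as $t_\delta=Q\,t_c$, with $C_0$ as the last singular fiber. Here we identify a regular fiber near $C_0$ with $\Sigma_2^1$ so that the vanishing cycle of $C_0$ is $c$. Collapsing $c$ takes $U$ onto $T$ and embeds $U'$ in $D$. This gives (a).

For (b), we have $\pi_1(\Sigma_2^1)/\ncl Q=\pi_1(Y^\circ\setminus C_0)$. This group surjects onto $\pi_1(Y^\circ)$, with kernel normally generated by the meridians of $D$ and $T$. We have blown up a base point on each of $D$ and $T$, and the resulting exceptional sphere meets $C_0$ transversally in a single point. So both meridians bound disks in $Y^\circ\setminus C_0$, and
\[ \pi_1(\Sigma_2^1)/\ncl Q\cong\pi_1(Y^\circ)\cong\pi_1(E)\cong\Z^2 . \]
Finally, $U'$ is the complement of a disk in $D$, and $\alpha$ maps $D$ isomorphically to $E$. So $\pi_1(U')$ surjects onto this group.
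\end{proof}

By (b), $H_1(U')$ maps isomorphically onto the quotient of $H_1(\Sigma_2^1)=H_1(U)\oplus H_1(U')$ by the curves of $Q$. These curves therefore span a subgroup of the form
\begin{equation}\label{graph}
\{\,v-Mv : v\in H_1(U)\,\}\qquad\text{for a homomorphism } M\colon H_1(U)\to H_1(U').
\end{equation}

\subsection{Breeding along the lantern relation}\label{breed} \

Let $P$ be a four-holed sphere with boundary curves $c_1,c_2,c_3,\delta$. The lantern relation \cite[Section~5.1]{FarbMargalit} reads
\[ t_\delta\,t_{c_1}t_{c_2}t_{c_3}=t_{x_1}t_{x_2}t_{x_3}, \]
where, with the holes suitably labeled and indices taken modulo $3$, the curve $x_i$ cobounds a pair of pants with $c_i$ and $c_{i+1}$. Form $\Sigma_3^1$ by gluing a one-holed torus $U_i$ to each $c_i$. Then $x_i$ bounds a genus-$2$ subsurface $N_i$ containing $U_i$ and $U_{i+1}$. Choose orientation-preserving diffeomorphisms
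\[ \iota_i\colon\Sigma_2^1\to N_i\qquad\text{with}\quad \iota_i(U)=U_i,\quad \iota_i(U')=U_{i+1}. \]

Given $p\in\{6,7,8,9\}$, pick $m_1,m_2,m_3\in\{3,4\}$ with $m_1+m_2+m_3=p+3$. Let $Q_i$ be the image under $\iota_i$ of the word $Q$ of Lemma~\ref{input} for $m=m_i$. As a mapping class, $Q_i=t_{x_i}t_{c_i}^{-1}$. Each $t_{c_i}$ commutes with every twist in the lantern relation, so
\begin{equation}\label{W}
Q_1Q_2Q_3=t_{x_1}t_{x_2}t_{x_3}\,t_{c_1}^{-1}t_{c_2}^{-1}t_{c_3}^{-1}=t_\delta\qquad\text{in }\Gamma_3^1 .
\end{equation}
This is a positive factorization. Each of its curves is non-separating or bounds a one-holed torus, so it describes a relatively minimal genus-$3$ pencil $(X_p,f_p)$ with one base point. The choice of the $\iota_i$ is still free, and we make it in the next proof.

\subsection{Homeomorphism type of the total spaces} \

\begin{lemma}\label{homeo}
For a suitable choice of the $\iota_i$, the manifold $X_p$ is homeomorphic to $R_p$.
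\end{lemma}

\begin{proof}
\emph{The fundamental group.} Let $G=\pi_1(X_p)$. The curves of $Q_i$ are trivial in $G$, so by Lemma~\ref{input}(b) the image of $\pi_1(N_i)$ in $G$ is abelian and equals the image of $\pi_1(U_{i+1})$. In particular $c_i$, a commutator in $\pi_1(N_i)$, is trivial in $G$. The three curves $c_i$ normally generate $\pi_1(P)$, so every loop in $P$ is trivial in $G$. Thus, using a base point and connecting paths in $P$, the image $G_i\subset G$ of $\pi_1(U_i)$ is well defined. Since $N_i$ contains $U_i$, we obtain
\[ G_1\subset G_2\subset G_3\subset G_1 . \]
These abelian subgroups generate $G$. So $G$ is abelian, and we can compute it in homology.

Put $V_i=H_1(U_i)\cong\Z^2$. By \eqref{graph}, $G$ is the quotient of $V_1\oplus V_2\oplus V_3$ by the relations $v=M_iv$ for $v\in V_i$, for certain homomorphisms $M_i\colon V_i\to V_{i+1}$. Eliminating $V_2$ and $V_3$ gives $G\cong V_1/(I-L)V_1$, where $L=M_3M_2M_1$.

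Any $\psi\in\SL(V_1)$ is induced by a diffeomorphism supported in $U_1$. Composing $\iota_3$ with the inverse of this diffeomorphism replaces $M_3$ by $\psi^{-1}M_3$ and leaves $M_1,M_2$ unchanged. The group then becomes the cokernel of $I-\psi^{-1}L=\psi^{-1}(\psi-L)$. By the Smith normal form, $L=A\left(\begin{smallmatrix}k&0\\0&l\end{smallmatrix}\right)B$ with $A,B\in\SL_2(\Z)$ and $k,l\in\Z$. Take
\[ \psi=A\begin{pmatrix}k&1\\-1&0\end{pmatrix}B,\qquad\text{so that}\qquad \psi-L=A\begin{pmatrix}0&1\\-1&-l\end{pmatrix}B . \]
Both matrices have determinant $1$. With this choice, $G=1$.

\smallskip
\noindent\emph{The characteristic numbers.} The factorization \eqref{W} has $\sum(m_i+3)=p+12$ twists, so $\eu(\W X_p)=p+4$. For the signature, note that each $Q_i=t_{x_i}t_{c_i}^{-1}$ acts trivially on homology, and that a curve in $N_i$ separates $N_i$ if and only if it separates $\Sigma_3^1$. Hence the right-hand side of \eqref{meyer} splits into three parts, one for each $Q_i$, and each part has the same value as it does in genus $2$. There the whole word $Q\,t_c$ gives $-m_i$, and its last twist contributes $-1$. So
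\[ \sigma(\W X_p)=\sum_{i=1}^3(1-m_i)=-p . \]
Blowing down the section, $\eu(X_p)=p+3$ and $\sigma(X_p)=1-p$. The intersection form is odd, since $F^2=1$. Thus the closed, simply connected, smooth manifold $X_p$ has the intersection form of $R_p$, and Freedman's theorem \cite{Freedman} shows that the two are homeomorphic.
\end{proof}

\subsection{Diffeomorphism type and minimality of the genus} \

The next lemma is a form of the criterion in \cite[Section~3.3]{Baykur15}. We prove it by the usual light cone argument.

\begin{lemma}\label{sign}
Let $X$ be homeomorphic to $R_p$, with $6\leq p\leq9$, and suppose that $X$ has a genus-$g$ Lefschetz pencil with $m$ base points. Then $m>2g-2$ if $X$ is diffeomorphic to $R_p$, and $m<2g-2$ if it is not.
\end{lemma}

\begin{proof}
Let $\omega$, $K$ and $F$ be as in Section~\ref{symp}. We have $K^2=9-p\geq0$, and $K\neq0$ because $K$ is characteristic for an odd form. Since $b^+=1$, the orthogonal complement of a real class of positive square is negative definite, so it does not contain $K$. Therefore the sign of $K\cdot y$ is non-zero and constant along any path of classes $y$ of positive square. By \eqref{adj}, the segment from $F$ to $[\omega]$ is such a path. So $K\cdot[\omega]$ is non-zero and has the sign of $2g-2-m$.

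If $K\cdot[\omega]<0$, then $X$ is diffeomorphic to $R_p$ by (A). Conversely, suppose that $X$ is diffeomorphic to $R_p$. By (B), $\omega$ can be deformed to a K\"ahler form on a blow-up of $\CP$ at $p$ points, and the sign of $K\cdot[\omega]$ does not change along the way. For the K\"ahler form this sign is negative, because a cubic through the $p\leq9$ points represents $-K$.
\end{proof}

\begin{lemma}\label{genus}
If $X$ is homeomorphic but not diffeomorphic to $R_p$, with $6\leq p\leq 9$, then every Lefschetz pencil on $X$ has genus at least $3$.
\end{lemma}

\begin{proof}
Lemma~\ref{sign} gives $1\leq m<2g-2$, so we only need to exclude $g=2$ and $m=1$. In that case $\eu(\W X)=p+4$ and $\sigma(\W X)=-p$. The Euler characteristic gives $n+s=p+8$, and \eqref{matsumoto} gives $3n+s=5p$. So there are $s=12-p\geq3$ reducible fibers.

In each of them take the component that misses the base point. These components $B_1,\dots,B_s$ are disjoint, have square $-1$, and lie in the negative definite space $F^\perp$. So does $K-F$, since $K\cdot F=F^2=1$. Each number $(K-F)\cdot B_j=K\cdot B_j$ is odd, as $K$ is characteristic. Hence $(K-F)^2\leq-s\leq-3$. But $(K-F)^2=K^2-1=8-p\geq-1$, a contradiction.
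\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The pencil $(X_p,f_p)$ is symplectic by Section~\ref{symp}, and $X_p$ is homeomorphic to $R_p$ by Lemma~\ref{homeo}. It has $g=3$ and $m=1$, so $X_p$ is not diffeomorphic to $R_p$ by Lemma~\ref{sign}. The last assertion is Lemma~\ref{genus}.
\end{proof}

\begin{remark}
The gluing can be made the same for all four values of $p$. The map $M$ in \eqref{graph} is induced by the covering $\alpha\colon T\to E$, which has degree $1$ for $m=4$ and degree $2$ for $m=3$. Fix oriented bases of the $V_i$. One can then choose the $\iota_i$ so that each $M_i$ is $\mathrm{diag}(1,1)$ or $\mathrm{diag}(1,2)$, which gives $L=\mathrm{diag}(1,2^{9-p})$. The proof of Lemma~\ref{homeo} now yields $\psi=\left(\begin{smallmatrix}1&1\\-1&0\end{smallmatrix}\right)$ in every case.
\end{remark}

\end{document}
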